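\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Fluctuations of diffusions on random graphs]{Central Limit Theorems for diffusions on Erd\H{o}s--R\'enyi graphs, from the dense to the sparse regime}
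\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Interacting diffusions, Erd\H{o}s--R\'enyi graphs, central limit theorem, empirical measures, Efron--Stein inequality}
\subjclass[2020]{60F05, 60H15, 60K37, 82C20}

\begin{document}

\begin{abstract}
We study $n$ diffusions on the circle coupled through a directed Erd\H{o}s--R\'enyi graph of mean degree $d=np_n$. Mean-field fluctuations of the empirical measure were known for $d\gg\sqrt n$. We prove them whenever $d\to\infty$, provided that the centring is the law of a diffusion at the root of a Poisson Galton--Watson tree. This law differs from the mean-field limit by an explicit term of order $1/d$. Unless that term vanishes, $np_n^2\to\infty$ is therefore necessary and sufficient for the usual Central Limit Theorem. When $d$ has a positive finite limit, the fluctuations are Gaussian but not universal. We also lower the dilution conditions of Coppini, Lu\c{c}on and Poquet to their optimal values: from $np_n^4\to\infty$ to $np_n^2\to\infty$ for graph-dependent initial conditions, and from $np_n^5\to\infty$ to $np_n\to\infty$ for local empirical measures.
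\end{abstract}

\maketitle

\section{Introduction}
Let $(\xi_{ij})_{1\le i,j\le n}$ be independent Bernoulli variables of parameter $p_n$. Put $d=d_n:=np_n$ and $A_{ij}:=\xi_{ij}/d$. On $\T=\mathbb R/2\pi\mathbb Z$ we consider the system
\begin{equation}\label{eq:sys}
\dd\theta^i_t=\sum_{j=1}^nA_{ij}\Gamma(\theta^i_t,\theta^j_t)\dd t+\dd B^i_t,\qquad 0\le t\le T,\quad 1\le i\le n,
\end{equation}
driven by independent standard Brownian motions. Its empirical measure is $\mu^n_t=\frac1n\sum_i\delta_{\theta^i_t}$. If $d\to\infty$ and $\mu^n_0\to\mu_0$, then $\mu^n$ converges \cite{OR,CLP} to the solution of
\begin{equation}\label{eq:FP}
\partial_t\mu_t=\tfrac12\partial_x^2\mu_t-\partial_x\big[(\Gamma*\mu_t)\mu_t\big],\qquad (\Gamma*\nu)(x):=\int\Gamma(x,y)\,\nu(\mathrm dy).
\end{equation}

Fluctuations have been understood in a much smaller range. Coppini, Lu\c{c}on and Poquet \cite{CLP} identified the limit of
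\[
\eta^n:=\sqrt n\,(\mu^n-\mu)
\]
when $np_n^4\to\infty$, for initial conditions that may depend on the graph. For i.i.d.\ initial conditions and a closely related model, Shkolnikov and Yeung \cite{SY} reached $np_n^2\to\infty$, that is, $d\gg\sqrt n$.

\subsection{Aim of this work}
We describe the fluctuations for every mean degree that diverges or has a positive limit. The threshold $d\approx\sqrt n$ turns out to concern only the centring. For i.i.d.\ initial conditions independent of the graph and any $d\to\infty$, we obtain
\[
\mu^n=\mu^{[d]}+\frac{\eta+o(1)}{\sqrt n}\quad\text{in law},\qquad \mu^{[d]}=\mu+\frac{\beta}{d}+O(d^{-3/2}).
\]
Here $\eta$ is the Gaussian fluctuation process of the complete graph, and $\mu^{[d]}$ and $\beta$ are deterministic. We also treat graph-dependent initial conditions, bounded mean degrees and local empirical measures.

\subsection{Strategy of proof}
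We treat the random part and the mean separately. Once centred at its expectation, $\mu^n$ solves the linearised mean-field equation up to a remainder. For $d\ll\sqrt n$ this remainder is in general larger than $n^{-1/2}$, but its \emph{variance} is $o(1/n)$ as soon as $d\to\infty$. We prove this with the Efron--Stein inequality and a bound on the influence of one vertex. That bound involves only exponential moments of the empirical degree distribution, so it survives when $d\ll\log n$. For the mean, we show that the averaged law of a trajectory solves a contractive fixed point equation up to an error $O(1/n)$, uniformly in $d$.

\subsection{Notation}
We write $\|\cdot\|_s$ for the norm of the Sobolev space $H^s$ on $\T$ or $\T^2$, and $\cC_s:=C([0,T],H^{-s})$. Throughout,
\[
r_0>3\quad\text{and}\quad r>r_0+1
\]
are fixed, so that $H^{r_0}(\T^2)\subset C^2(\T^2)$. The distance on $\T$ is $\dist$. We have $\|\delta_x-\delta_y\|_{-2}\le C\dist(x,y)$ and $\|\delta_x-\delta_y\|_{-1}\le C\dist(x,y)^{1/2}$.

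For $v\in\mathbb C^n$ let $|v|_q=(\frac1n\sum_i|v_i|^q)^{1/q}$. Inequalities between vectors or matrices are entrywise. We set $\hat A_{ij}=A_{ij}-\frac1n$ and, as in \cite{CLP},
\[
\hat\eta^n_t:=\frac1{\sqrt n}\sum_{i,j}\hat A_{ij}\,\delta_{(\theta^i_t,\theta^j_t)}.
\]
The symbol $\bE$ denotes expectation over the Brownian motions alone, and $\E$ expectation over everything. A convergence in law, written $\Rightarrow$, is \emph{annealed} if it holds under the joint law. It is \emph{quenched} if it holds conditionally on almost every graph sequence. The graphs for different $n$ may be coupled arbitrarily. Constants $C$ depend only on $\Gamma$, $T$, the Sobolev indices and the number $d_0$ below.

\section{Hypotheses and main results}
\subsection{General hypotheses}
\begin{assumption}
The kernel $\Gamma$ is smooth on $\T^2$, we have $d_n\ge d_0>0$, and the Brownian motions are independent of the pair formed by the graph and the initial condition.
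\end{assumption}

This is assumed everywhere. Let $L\ge1$ bound $\Gamma$ and its first derivatives, and put $\Theta f(x,y)=\Gamma(x,y)f'(x)$. The adjoint $\Theta^*$ is bounded from $H^{-s}(\T^2)$ to $H^{-s-1}(\T)$. For probability measures $\nu,\nu'$ define
\begin{align*}
K^{\nu,\nu'}Z&=\Theta^*(Z\otimes\nu+\nu'\otimes Z)&&\text{on }\T,\\
\hat K^{\nu}Z&=-\partial_1[(\Gamma*\nu)(x_1)Z]-\partial_2[(\Gamma*\nu)(x_2)Z]&&\text{on }\T^2.
\end{align*}
Given a family $K=(K_t)$ of such operators, $\cS_K(Y)$ denotes the solution of
\begin{equation}\label{eq:lin}
Z_t=Y_t+\int_0^t\big(\tfrac12\Delta Z_u+K_uZ_u\big)\dd u ,
\end{equation}
see Lemma~\ref{lem:lin}. We write $\cS$ when $K_t=K^{\mu_t,\mu_t}$, in which case \eqref{eq:lin} is the linearisation of \eqref{eq:FP}. We write $\hat\cS$ when $K_t=\hat K^{\mu_t}$.

Let $W$ be the continuous centred Gaussian process with
\[
\E[W_s(f)W_t(g)]=\int_0^{s\wedge t}\la\mu_u,f'g'\ra\dd u,
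\]
always taken independent of the limiting initial data. The mean-field fluctuation process \cite{FM} started from $\eta_0$ is
\[
\eta:=\cS(\eta_0+W).
\]

\subsection{Global fluctuations}
Let $\mathbb X=C([0,T],\T)$. The centring is defined as follows.

\begin{definition}\label{def:tree}
Let $\nu$ and $m$ be probability measures on $\T$ and $\mathbb X$. We denote by $\Phi_{d,\nu}(m)$ the law of the solution of
\[
\dd\vartheta_t=\frac1d\sum_{j=1}^N\Gamma(\vartheta_t,w^j_t)\dd t+\dd B_t,
\]
where $\vartheta_0\sim\nu$, $N\sim\mathrm{Poisson}(d)$, the paths $w^j\sim m$ and $B$ are all independent. By Lemma~\ref{lem:contr}, $\Phi_{d,\nu}$ has a unique fixed point $m^{[d],\nu}$. Its time marginals are denoted by $\mu^{[d],\nu}_t$. We omit $\nu$ when $\nu=\mu_0$.
\end{definition}

Thus $m^{[d]}$ is the law at the root of a Poisson Galton--Watson tree in which each vertex is driven by its children. It depends on $(n,p_n)$ only through $d$.

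\begin{theorem}[Universality for all diverging degrees]\label{th:main}
Suppose that $np_n\to\infty$ and that the initial condition is independent of the graph.
\begin{enumerate}
\item If $\mu^n_0\to\mu_0$ in probability, then $\sqrt n\,(\mu^n-\mu^{[d_n],\mu_0^n})\Rightarrow\cS(W)$ in $\cC_r$.
\item If $\eta^n_0\Rightarrow\eta_0$ in $H^{-1}$, then
\[
\sqrt n\,\big(\mu^n-\mu^{[d_n]}\big)\Rightarrow\eta\quad\text{in }\cC_r.
\]
\end{enumerate}
Both convergences are annealed. They are also quenched if $np_n/\log n\to\infty$.
\end{theorem}

Part (2) covers i.i.d.\ initial positions with any law $\mu_0$, and also the mixing sequences considered in \cite{CLP}.

Next we compare $\mu^{[d]}$ with $\mu$. Let $m^\infty$ be the law of the McKean--Vlasov process
\[
\dd\bar\theta_t=(\Gamma*\mu_t)(\bar\theta_t)\dd t+\dd B_t,\qquad\bar\theta_0\sim\mu_0.
\]
Let $\bar\theta'$ be an independent copy of $\bar\theta$, and define
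\begin{equation}\label{eq:beta}
\la\hat\beta_t,g\ra:=\E\Big[g(\bar\theta_t,\bar\theta'_t)\int_0^t\Gamma(\bar\theta_s,\bar\theta'_s)\dd B_s\Big],\qquad \beta:=\cS\Big(\int_0^\cdot\Theta^*\hat\beta_s\dd s\Big).
\end{equation}

\begin{theorem}[The threshold for the usual centring]\label{th:thr}
We have $\|\mu^{[d]}-\mu-\beta/d\|_{\cC_r}\le Cd^{-3/2}$. Consequently, under the hypotheses of Theorem~\ref{th:main}(2):
\begin{enumerate}
\item if $\sqrt n/d_n\to\lambda\in[0,\infty)$, then $\eta^n\Rightarrow\eta+\lambda\beta$ in $\cC_r$, both annealed and quenched;
\item if $\sqrt n/d_n\to\infty$, then $d_n(\mu^n-\mu)\to\beta$ in probability in $\cC_r$.
\end{enumerate}
In particular, if $\beta\neq0$, then $\eta^n\Rightarrow\eta$ if and only if $np_n^2\to\infty$.
\end{theorem}

Example~\ref{ex:beta} shows that $\beta\ne0$ is the typical case. We now allow the initial condition to depend on the graph.

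\begin{theorem}[Graph-dependent initial conditions]\label{th:dep}
\leavevmode
\begin{enumerate}
\item Suppose that $np_n\to\infty$. For almost every graph sequence, the following holds for \emph{every} array of initial positions with $\mu^n_0\to\mu_0$:
\[
\sqrt n\,(\mu^n-\bE\mu^n)\Rightarrow\cS(W)\quad\text{in }\cC_r.
\]
\item Suppose that $np_n^2\to\infty$ and that $(\eta_0^n,\hat\eta^n_0)\Rightarrow(\eta_0,\hat\eta_0)$ in $H^{-r_0}(\T)\times H^{-r_0}(\T^2)$, either quenched or annealed. Then, in the same sense and in $\cC_r\times\cC_r$,
\[
(\eta^n,\hat\eta^n)\Rightarrow\Big(\cS\Big(\eta_0+W+\int_0^\cdot\Theta^*\hat\eta_s\dd s\Big),\ \hat\eta\Big),\qquad\text{where }\hat\eta:=\hat\cS(\hat\eta_0).
\]
\end{enumerate}
\end{theorem}

\begin{rem}
Part (2) is the main theorem of \cite{CLP} with $np_n^4\to\infty$ replaced by $np_n^2\to\infty$. Indeed, the initial data in \cite{CLP} are bounded in $H^{-s}$ for some $s>3$ and converge in $H^{-s-2}$. Hence they converge in $H^{-s-1/2}$, and we may take $r_0=s+\frac12$ and $r=s+2$.

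The new condition is optimal. If the initial condition is independent of the graph, Rosenthal's inequality gives $\E\|\hat\eta^n_0\|_{-r_0}^6\le Cd^{-3}$. So $\hat\eta_0=0$ in the annealed sense when $d\to\infty$, and in the quenched sense when $\inf_nnp_n^2>0$. By Theorem~\ref{th:thr}, the conclusion of (2) then fails for i.i.d.\ data whenever $\beta\neq0$ and $np_n^2\not\to\infty$.
\end{rem}

\begin{theorem}[Sparse regime]\label{th:sparse}
Suppose that $np_n\to d_\infty\in(0,\infty)$ and that the initial positions are i.i.d.\ with law $\mu_0$, independent of the graph. Then $\sqrt n\,(\mu^n-\mu^{[d_n]})$ converges in annealed law in $\cC_r$ to a centred Gaussian process.
\end{theorem}

\subsection{Local fluctuations}
Let $\zeta^{n,l}_t=\sqrt d\,\big(\sum_jA_{lj}\delta_{\theta^j_t}-\mu_t\big)$ be the fluctuation of the empirical measure seen by vertex $l$. Let $\mathsf G^1,\mathsf G^2$ be independent centred Gaussian processes, independent of $\eta$, with
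\[
\E[\mathsf G^l_s(f)\mathsf G^l_t(g)]=\E[f(\bar\theta_s)g(\bar\theta_t)].
\]

\begin{theorem}\label{th:local}
Suppose that $np_n\to\infty$, that $p_n\to p\in[0,1]$, and that the initial positions are i.i.d.\ with law $\mu_0$, independent of the graph. Then, in annealed law in $(\cC_r)^3$,
\[
\big(\zeta^{n,1},\zeta^{n,2},\sqrt n(\mu^n-\mu^{[d_n]})\big)\Rightarrow\big(\sqrt{1-p}\,\mathsf G^1+\sqrt p\,\eta,\ \sqrt{1-p}\,\mathsf G^2+\sqrt p\,\eta,\ \eta\big).
\]
\end{theorem}

The limit is an explicit form of the one found in \cite{CLP} under $np_n^5\to\infty$. The mass $\la\zeta^{n,l}_t,1\ra=d^{-1/2}(\sum_j\xi_{lj}-d)$ is a function of the graph alone. It shows that $np_n\to\infty$ is necessary, and that the statement has to be annealed when $p<1$.

\subsection{Examples}
\begin{example}[The bias]\label{ex:beta}
It\^o's formula in \eqref{eq:beta} gives $\la\hat\beta_t,g\ra=t\la\mu_0\otimes\mu_0,\Gamma\partial_1g\ra+o(t)$, and $\|\hat\beta_t\|_{-r_0}\le Ct$. Lemma~\ref{lem:lin} on $[0,t]$ then gives $\|\beta_t\|_{-r}\le Ct^2$. With $V(x)=\int\Gamma(x,y)^2\mu_0(\mathrm dy)$, it follows that for smooth $f$,
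\[
\la\beta_t,f\ra=\frac{t^2}2\,\big\la\mu_0,\ Vf''+\tfrac12V'f'\big\ra+o(t^2)\qquad(t\to0).
\]
If $V>0$, the only invariant probability measure of $f\mapsto\sqrt V(\sqrt Vf')'$ is proportional to $V^{-1/2}\dd x$. So $\beta\ne0$ unless $\mu_0$ is that measure.

For instance, $\beta\neq0$ for the Kuramoto kernel $\Gamma(x,y)=\sin(y-x)$ with $\mu_0=\frac12(\delta_0+\delta_{\pi/2})$. By contrast, if $\Gamma$ depends only on $x-y$ and $\mu_0$ is uniform, rotation invariance gives $\mu^{[d]}=\mu$. In that case Theorem~\ref{th:main} applies to $\eta^n$ itself whenever $np_n\to\infty$.
\end{example}

\begin{example}[No universality for bounded degrees]
Let $\Gamma\equiv1$ and $\mu_0=\delta_0$. The particles $\theta^i_t=B^i_t+t\sum_jA_{ij}$ are i.i.d. In Theorem~\ref{th:sparse}, the first Fourier mode of the limit has variance
\[
1-\exp\big(-t-2d_\infty(1-\cos(t/d_\infty))\big),
\]
while the mean-field value is $1-e^{-t}$. So $np_n\to\infty$ cannot be removed from Theorem~\ref{th:main}.
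\end{example}

\subsection{Extensions to other graphs}
The variance argument does not need the graph to be random. The next statement covers every sequence of regular graphs with diverging degree.

\begin{proposition}\label{prop:reg}
In \eqref{eq:sys}, let $A=A^{(n)}$ be deterministic nonnegative matrices with row sums equal to $1$, uniformly bounded column sums, $|A^\top\one-\one|_2\to0$ and $\max_{i,j}A_{ij}\to0$. Let the initial positions be i.i.d.\ with law $\mu_0$. Then $\sqrt n\,(\mu^n-\E\mu^n)\Rightarrow\eta$ in $\cC_r$.
\end{proposition}

Three things are not obtained here. For graph-dependent initial data with $d=O(\sqrt n)$, we have no formula for the centring $\bE\mu^n$. We do not claim the quenched form of Theorem~\ref{th:main} when $d=O(\log n)$. Finally, the covariance in Theorem~\ref{th:sparse} is characterised only as a limit.

\subsection{Relation to the literature}
The Sobolev space approach to mean-field fluctuations is developed in \cite{FM}. On random graphs, a Central Limit Theorem in the dense regime appears in \cite{BBW}. Our model, the process $\hat\eta^n$ and the limit system in Theorem~\ref{th:dep}(2) come from \cite{CLP}, where the proofs use multilinear Grothendieck inequalities.

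The widest range of degrees known to us is that of \cite{SY}. That paper treats diffusions in Euclidean space with i.i.d.\ initial data and deterministic interaction matrices, using a Poincar\'e inequality and the entropy bounds of \cite{LYZ}. It covers regular graphs and degree-normalised Erd\H{o}s--R\'enyi graphs with degrees $\gg\sqrt n$, and its authors expect this threshold to be sharp for the latter. Theorem~\ref{th:thr} establishes sharpness in the model \eqref{eq:sys}, and Theorem~\ref{th:main} goes below the threshold. On the circle, Proposition~\ref{prop:reg} keeps the row and column conditions of \cite{SY} and weakens the denseness condition to $\max A_{ij}\to0$, with a change of centring. A transition from Gaussian to deterministic fluctuations, like the one in Theorem~\ref{th:thr}, was found for spatial models in \cite{LS}.

For bounded degrees, laws of large numbers were proved in \cite{LRW,ORS}, and Central Limit Theorems on spatial graphs in \cite{BYY}. Definition~\ref{def:tree} is a branching analogue of the directed chain equations of \cite{DFI}.

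Several of our tools are borrowed. Resampling estimates for mean-field systems appear in \cite{Due,BD}. The identity \eqref{eq:cov} is a variant of the covariance formula of \cite{Cha}. In Section~\ref{sec:sparse} we use the Stein coupling of \cite{BRW}, which follows \cite{CR}. The combination of local approximation with the Efron--Stein inequality on sparse graphs is used in \cite{AEKP}.

\subsection{Organisation of the paper}
Section~\ref{sec:graph} contains the estimates on the graph. Section~\ref{sec:global} treats the fluctuations around the mean and proves Theorem~\ref{th:dep} and Proposition~\ref{prop:reg}. Section~\ref{sec:mean} identifies the mean and proves Theorems~\ref{th:main} and~\ref{th:thr}. Theorems~\ref{th:sparse} and~\ref{th:local} are proved in Sections~\ref{sec:sparse} and~\ref{sec:local}. The linear equation \eqref{eq:lin} is studied in Appendix~\ref{app}.

\section{Concentration and influence estimates}\label{sec:graph}
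\subsection{Concentration estimates}
Put $D_i=\sum_jA_{ij}$ and $\deg_i=\sum_j(A_{ij}+A_{ji})$, and let
\[
\omega_q=\sup_{|v|_\infty\le1}|\hat Av|_q+\sup_{|v|_\infty\le1}|\hat A^\top v|_q .
\]

\begin{lemma}\label{lem:graph}
\leavevmode
\begin{enumerate}
\item For each $\lambda>0$, we have $\E e^{\lambda\deg_i}\le C_\lambda$, and $\sup_n\frac1n\sum_ie^{\lambda\deg_i}<\infty$ almost surely.
\item If $d\to\infty$, then for each $q<\infty$, $\omega_q\to0$ almost surely and in all moments.
\item If $d/\log n\to\infty$, then almost surely, for large $n$, $\max_i\deg_i\le4$ and $\omega_2^2\le C/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $D_i$ are independent, and $\E e^{\lambda D_i}\le\exp(d_0(e^{\lambda/d_0}-1))$. So the centred average of the $e^{\lambda D_i}$ has fourth moment $O(n^{-2})$. The same holds for the column sums, and (1) follows from the Borel--Cantelli lemma.

Let $h$ be the convex function equal to $z^2$ for $|z|\le1$ and to $2|z|-1$ otherwise. For $v\in\{\pm1\}^n$, the variables $Z_i=(\hat Av)_i$ are independent. Bernstein's inequality gives, for $z>0$,
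\[
\bbP(|Z_i|>z)\le2\exp\Big(-\frac{dz^2}{2+2z/3}\Big)\le2e^{-3d\,h(z)/16}.
\]
Hence $\E e^{d\,h(Z_i)/8}\le5$, and $\bbP(\sum_id\,h(Z_i)>32n)\le(5e^{-4})^n$. Take a union bound over $v$ and use convexity. With probability at least $1-e^{-n}$,
\begin{equation}\label{eq:huber}
\frac1n\sum_ih\big((\hat Av)_i\big)\le\frac{32}d\qquad\text{for all }v\in[-1,1]^n.
\end{equation}
The same bound holds for $\hat A^\top$. Complex vectors are split into real and imaginary parts.

Since $|z|\le\sqrt{h(z)}+h(z)$, we get $\omega_1\le Cd^{-1/2}$ almost surely for large $n$. Moreover $|(\hat Av)_i|\le1+\deg_i$, so H\"older's inequality and (1) give (2).

For (3), Chernoff's bound gives $\bbP(\max_i\deg_i>4)\le2ne^{-d/3}$, which is summable. We conclude from \eqref{eq:huber} and the inequality $z^2\le(1+|z|)h(z)$.
\end{proof}

\subsection{The influence of one vertex}
For any nonnegative matrix $A$, define
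\[
M=\operatorname{diag}(\deg)+A+A^\top,\qquad J=e^{LTM},\qquad c=J\one .
\]
The matrix $J$ is symmetric, satisfies $J\ge I$, and is nondecreasing in $A$.

\begin{lemma}\label{lem:J}
For $q\ge1$ and $v\ge0$, we have $|Jv|_q\le|e^{2LT\deg}|_{2q}\,|v|_{2q}$. In particular, on the Erd\H{o}s--R\'enyi graph, $\E c_k^q\le C_q$ for all $k$.
\end{lemma}

\begin{proof}
The matrix $M-2\operatorname{diag}(\deg)$ generates a symmetric Markov chain $(Y_s)$ on $\{1,\dots,n\}$. Start this chain from the uniform law, which is stationary. The Feynman--Kac formula and the Jensen and Cauchy--Schwarz inequalities give
\[
|Jv|_q^q\le E\Big[e^{2q\int_0^{LT}\deg_{Y_s}\dd s}\,v_{Y_{LT}}^q\Big]\le\Big(\frac1{LT}\int_0^{LT}E\,e^{4qLT\deg_{Y_s}}\dd s\Big)^{1/2}|v|_{2q}^q .
\]
By stationarity this is the first claim. The second follows from Lemma~\ref{lem:graph}(1) and the exchangeability of the vertices.
\end{proof}

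We call $X_k=(\theta^k_0,B^k,(A_{kj})_j)$ the \emph{input} at vertex $k$. For a set $S$ of vertices, let $J^S\le J$ be built from $A$ with the rows in $S$ set to zero.

\begin{lemma}\label{lem:infl}
Let $\theta,\theta'$ solve \eqref{eq:sys} with inputs $X,X'$, and put $\delta_j(t)=\dist(\theta^j_t,\theta'^j_t)$.
\begin{enumerate}
\item If $X_j=X'_j$ for all $j\notin S$, then $\delta(t)\le\pi J^S\one_S$. In particular, for $S=\{k\}$, we have $\delta_j(t)\le\pi J_{jk}$.
\item If only the matrices differ, then $\delta(t)\le LT\,Ju$, where $u_i=\sum_j|A_{ij}-A'_{ij}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), $\delta_j\le\pi$ for $j\in S$, and
\[
\delta_j(t)\le L\int_0^t\sum_lA_{jl}\big(\delta_j(s)+\delta_l(s)\big)\dd s\qquad\text{for }j\notin S.
\]
Thus $\delta(t)\le\pi\one_S+L\int_0^tM^S\delta(s)\dd s$, where $M^S$ is the matrix defining $J^S$. Iterating this inequality gives the claim. In case (2) we iterate $\delta(t)\le LTu+L\int_0^tM\delta(s)\dd s$.
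\end{proof}

\section{Proofs concerning the fluctuations around the mean}\label{sec:global}
\subsection{Semimartingale representation}
Define
\[
\kappa^n_t=\frac1n\sum_{i,j}A_{ij}\delta_{(\theta^i_t,\theta^j_t)}=\mu^n_t\otimes\mu^n_t+\frac{\hat\eta^n_t}{\sqrt n},\qquad W^n_t(f)=\frac1{\sqrt n}\sum_i\int_0^tf'(\theta^i_s)\dd B^i_s .
\]
It\^o's formula gives
\begin{equation}\label{eq:ito}
\mu^n_t=\mu^n_0+\int_0^t\big(\tfrac12\Delta\mu^n_s+\Theta^*\kappa^n_s\big)\dd s+n^{-1/2}W^n_t .
\end{equation}
Subtracting \eqref{eq:FP}, we obtain
\begin{equation}\label{eq:eta}
\eta^n=\cS_{K^{\mu^n,\mu}}\Big(\eta^n_0+W^n+\int_0^\cdot\Theta^*\hat\eta^n_s\dd s\Big).
\end{equation}
By the Burkholder--Davis--Gundy inequality,
\[
\bE\|W^n\|_{\cC_2}^2\le C,\qquad\bE\|W^n_t-W^n_s\|_{-2}^4\le C|t-s|^2.
\]
In particular $(W^n)$ is tight in $\cC_3$.

The Fourier coefficients of $n^{-1/2}\hat\eta^n_t$ are bounded by $\omega_1$. So \eqref{eq:eta} and Lemma~\ref{lem:lin} give
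\begin{equation}\label{eq:LLN}
\bE\|\mu^n-\mu\|_{\cC_r}\le C\big(\|\mu^n_0-\mu_0\|_{-r_0}+\omega_1+n^{-1/2}\big).
\end{equation}
Probability measures are bounded in $H^{-3/4}$. By interpolation, whenever the right side of \eqref{eq:LLN} tends to $0$, so does $\|\mu^n-\mu\|_{\cC_1}$, in all moments.

\begin{lemma}\label{lem:noise}
Suppose that $\int_0^T\|\mu^n_t-\mu_t\|_{-1}\dd t\to0$ in probability. Let $Y^n\Rightarrow Y$, where $Y^n$ is a function of the graph and the initial condition. Then $(Y^n,W^n)\Rightarrow(Y,W)$, with $Y$ and $W$ independent.
\end{lemma}

\begin{proof}
A finite sum $\sum_kW^n_{t_k}(f_k)$ is the terminal value $Q^n$ of a martingale whose bracket is
\[
v_n=\int_0^T\Big\la\mu^n_s,\Big(\sum_k\one_{s\le t_k}f_k'\Big)^2\Big\ra\dd s.
\]
This bracket is bounded, and it converges in probability to the variance $v$ of $\sum_kW_{t_k}(f_k)$. Since $\bE e^{iQ^n+v_n/2}=1$, we get $\bE e^{iQ^n}\to e^{-v/2}$ in $L^1$. Tightness finishes the proof.
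\end{proof}

\subsection{The variance of the remainder}
Define
\begin{gather*}
R^n_t=\kappa^n_t-\mu^n_t\otimes\mu_t-\mu_t\otimes\mu^n_t,\qquad \Lambda=\frac1n\sum_ie^{16LT\deg_i},\\
\epsilon_i(t)=\Big\|\sum_jA_{ij}\delta_{\theta^j_t}-\mu_t\Big\|_{-1}+\Big\|\sum_jA_{ji}\delta_{\theta^j_t}-\mu_t\Big\|_{-1}.
\end{gather*}
In the next statement, any initial position or row of $A$ may be deterministic. We can therefore apply it conditionally.

\begin{proposition}\label{prop:var}
Suppose that the inputs $X_1,\dots,X_n$ are independent and that $0\le A_{ij}\le a$. Put $U^n=\sqrt n(R^n-\E R^n)$. Then
\begin{gather}
\sqrt n(\mu^n-\E\mu^n)=\cS\Big(\sqrt n(\mu^n_0-\E\mu^n_0)+W^n+\int_0^\cdot\Theta^*U^n_s\dd s\Big),\label{eq:centred}\\
\E\|U^n_t\|_{-r_0}^2\le C\,\E\big[\Lambda\,(|\epsilon(t)|_4^2+a^2)\big].\label{eq:var}
\end{gather}
\end{proposition}

\begin{proof}
Since $\Theta^*\kappa^n=K^{\mu,\mu}\mu^n+\Theta^*R^n$, centring \eqref{eq:ito} gives \eqref{eq:centred}.

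Fix $t$ and $k$, and replace $X_k$ by an independent copy. Primes refer to the new system. Write $x=\theta_t$, $x'=\theta'_t$ and $\delta_i=\dist(x_i,x_i')$. By Lemma~\ref{lem:infl}, $\delta_i\le\pi J_{ik}$. For $\|g\|_{C^2}\le1$ we have the identity
\begin{align*}
n\la R'^n_t-R^n_t,g\ra={}&\sum_i\Big\la\sum_jA_{ij}\delta_{x_j}-\mu_t,\ g(x_i',\cdot)-g(x_i,\cdot)\Big\ra\\
&+\sum_j\Big\la\sum_iA_{ij}\delta_{x_i}-\mu_t,\ g(\cdot,x_j')-g(\cdot,x_j)\Big\ra\\
&+\sum_{i,j}A_{ij}\big[g(x_i',x_j')-g(x_i',x_j)-g(x_i,x_j')+g(x_i,x_j)\big]\\
&+\sum_j(A'_{kj}-A_{kj})\,g(x_k',x_j').
\end{align*}
The first two lines are at most $C\sum_i\epsilon_i\delta_i\le C(J\epsilon)_k$ in absolute value. The third is at most $Ca(\sum_i\delta_i)^2\le Cac_k^2$. In the fourth, we compare both sums with $\la\mu_t,g(x_k',\cdot)\ra$ and get the bound $C(\epsilon_k'+\epsilon_k+ac_k)$. Since $J\ge I$,
\[
n\|R'^n_t-R^n_t\|_{-r_0}\le C\big((J\epsilon)_k+\epsilon'_k+ac_k^2\big).
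\]

The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\operatorname{Var}F\le\frac12\sum_k\E(F-F^{(k)})^2$, where $F^{(k)}$ is $F$ with $X_k$ resampled. We apply it to each coordinate in an orthonormal basis of $H^{-r_0}$. As $\epsilon_k'$ has the law of $\epsilon_k$,
\[
\E\|U^n_t\|^2_{-r_0}\le C\,\E\big[|J\epsilon|_2^2+a^2|c|_4^4\big].
\]
Lemma~\ref{lem:J} now gives \eqref{eq:var}.
\end{proof}

On the Erd\H{o}s--R\'enyi graph we take $a=1/d$. To bound $\epsilon$, let
\[
\hat\epsilon_i(t)=\Big\|\sum_j\hat A_{ij}\delta_{\theta^j_t}\Big\|_{-1}+\Big\|\sum_j\hat A_{ji}\delta_{\theta^j_t}\Big\|_{-1}.
\]
The square of the first norm is a constant times $\sum_{l\in\mathbb Z}(1+l^2)^{-1}|(\hat Av^l)_i|^2$, where $v^l_j=e^{il\theta^j_t}$. The second norm is similar. Minkowski's inequality therefore gives, for every configuration and every $q\ge2$,
\begin{equation}\label{eq:eps}
|\hat\epsilon(t)|_q\le C\omega_q,\qquad|\epsilon(t)|_4\le2\|\mu^n_t-\mu_t\|_{-1}+C\omega_4 .
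\end{equation}

\subsection{Proof of Theorem~\ref{th:dep}}
\emph{Part (1).} By Lemma~\ref{lem:graph}, almost surely $\Lambda$ is bounded and $\omega_4\to0$. Fix such a graph sequence and any initial positions with $\mu^n_0\to\mu_0$. By \eqref{eq:LLN}, \eqref{eq:eps}, Proposition~\ref{prop:var} and Lemma~\ref{lem:lin},
\begin{equation}\label{eq:quenched}
\bE\big\|\sqrt n(\mu^n-\bE\mu^n)-\cS(W^n)\big\|_{\cC_r}^2\longrightarrow0 .
\end{equation}
Lemma~\ref{lem:noise} and the continuity of $\cS$ finish the proof.

\smallskip
\emph{Part (2).} The drift of $\theta^i$ is $(\Gamma*\mu^n_t)(\theta^i_t)+\hat b_i(t)$, where
\[
\hat b_i=\sum_k\hat A_{ik}\Gamma(\theta^i,\theta^k),\qquad|\hat b_i|\le C\hat\epsilon_i.
\]
Define linear forms on $H^{r_0}(\T^2)$ by
\[
u_i(g)=\sum_j\hat A_{ij}\partial_1g(\theta^i,\theta^j)+\sum_j\hat A_{ji}\partial_2g(\theta^j,\theta^i).
\]
They satisfy $\|u_i\|_{-r_0}\le C\hat\epsilon_i$. It\^o's formula gives $\hat\eta^n=\cS_{\hat K^{\mu^n}}(\hat\eta^n_0+E^n)$, where
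\[
E^n_t(g)=\frac1{\sqrt n}\sum_i\int_0^t\Big[\hat b_i\,u_i(g)\dd s+\hat A_{ii}\,\partial_1\partial_2g(\theta^i_s,\theta^i_s)\dd s+u_i(g)\dd B^i_s\Big].
\]
By \eqref{eq:eps}, the bound $|\hat A_{ii}|\le1/d$ and Doob's inequality,
\[
\bE\|E^n\|_{\cC_{r_0}}\le C\big(\sqrt n\,\omega_2^2+\sqrt n/d+\omega_2\big).
\]
By Lemma~\ref{lem:graph}(3), this is almost surely $O(\sqrt n/d+d^{-1/2})$, which tends to $0$.

Tightness of $\eta^n_0$ and \eqref{eq:LLN} give $\|\mu^n-\mu\|_{\cC_1}\to0$ in probability. Fix $s\in(r_0,r-1)$. Lemma~\ref{lem:lin} yields $\hat\eta^n-\hat\cS(\hat\eta^n_0)\to0$ in probability in $\cC_s$. Inserting this in \eqref{eq:eta}, we find that
\[
\eta^n-\cS\Big(\eta^n_0+W^n+\int_0^\cdot\Theta^*\hat\cS(\hat\eta^n_0)_u\dd u\Big)\longrightarrow0
\]
in probability in $\cC_r$. Apply Lemma~\ref{lem:noise} with $Y^n=(\eta^n_0,\hat\eta^n_0)$, and then the continuous mapping theorem. The argument is the same under the quenched and the annealed law. \qed

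\subsection{Proof of Proposition~\ref{prop:reg}}
Here $\Lambda$ and the $\epsilon_i$ are bounded. Let $\bar\theta^i$ be the independent McKean--Vlasov processes built from $(\theta^i_0,B^i)$, and define $\bar\epsilon$ from them as $\epsilon$ is defined from $\theta$. By independence,
\[
\E|\bar\epsilon(t)|_2^2\le C\big(\max_{i,j} A_{ij}+|A^\top\one-\one|_2^2\big)\longrightarrow0.
\]
The distances $\delta_i=\dist(\theta^i,\bar\theta^i)$ satisfy $\delta(t)\le\int_0^t(LM\delta+C\bar\epsilon)\dd s$. The column sums of $M$ are bounded, so Gr\"onwall's lemma gives $\sup_t\E|\delta(t)|_1\to0$. Since $|\epsilon|_1\le|\bar\epsilon|_1+C|\delta|_1^{1/2}$, the right side of \eqref{eq:var} tends to $0$. In the same way, $\sup_t\E\|\mu^n_t-\mu_t\|_{-1}\to0$. We conclude from \eqref{eq:centred}, Lemma~\ref{lem:noise} and the Central Limit Theorem for $\eta^n_0$ in $H^{-1}$. \qed

\section{Proofs concerning the centring}\label{sec:mean}
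\subsection{The fixed point}
A \emph{field} is a continuous function $b$ on $[0,T]\times\T$ that is Lipschitz in space, with a constant $\ell(b)$ uniform in time. Put $\|b\|^2=\int_0^T\sup_x|b(t,x)|^2\dd t$. Let $\vartheta^{x,b}$ solve $\dd\vartheta_t=b(t,\vartheta_t)\dd t+\dd B_t$ with $\vartheta_0=x$. Gr\"onwall's lemma gives the pathwise bound
\begin{equation}\label{eq:path}
\dist(\vartheta^{x,b}_t,\vartheta^{x',b'}_t)\le e^{T\ell(b)}\Big(\dist(x,x')+\int_0^t\sup_y|b-b'|(s,y)\dd s\Big).
\end{equation}

For $w\in\mathbb X$ let $\gamma_w(t,x)=\Gamma(x,w_t)$. The field in Definition~\ref{def:tree} is $b_m=\frac1d\sum_{j\le N}\gamma_{w^j}$, and $\ell(b_m)\le LN/d$. We equip $\mathbb X$ with the metric
\[
\varrho(w,w')=\sup_{t\le T}e^{-\alpha t}\dist(w_t,w'_t),\qquad\alpha:=2L\sup_{d\ge d_0}\E\big[\tfrac Nde^{LTN/d}\big]<\infty .
\]
Let $\cW$ be the associated Wasserstein distance of order one. It is complete, and it controls the $H^{-2}$ distance between time marginals, uniformly in time.

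\begin{lemma}\label{lem:contr}
The map $\Phi_{d,\nu}$ has a unique fixed point, and
\begin{gather*}
\cW(m,m^{[d],\nu})\le2\,\cW(m,\Phi_{d,\nu}m)\quad\text{for all }m,\\
\cW(m^{[d],\nu},m^{[d],\nu'})\le C\|\nu-\nu'\|_{-1},\qquad\cW(m^{[d]},m^\infty)\le Cd^{-1/2}.
\end{gather*}
\end{lemma}

\begin{proof}
Use the same $N$ and $B$ on both sides, and optimal couplings for the initial positions and for the pairs $(w^j,w'^j)$. By \eqref{eq:path},
\[
\varrho(\vartheta,\vartheta')\le e^{LTN/d}\Big(\dist(x,x')+\frac L{\alpha d}\sum_{j\le N}\varrho(w^j,w'^j)\Big).
\]
Lipschitz functions on $\T$ belong to $H^1$, so Kantorovich duality gives
\[
\cW(\Phi_{d,\nu}m,\Phi_{d,\nu'}m')\le\tfrac12\cW(m,m')+C\|\nu-\nu'\|_{-1}.
\]
This proves everything except the last bound.

The field $b_{m^\infty}$ is a compound Poisson sum with mean $b^\infty(t,\cdot):=\Gamma*\mu_t$. Its variance in $L^2([0,T],H^1)$ is at most $C/d$. Hence
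\begin{equation}\label{eq:binf}
\E\|b_{m^\infty}-b^\infty\|\le Cd^{-1/2}.
\end{equation}
By \eqref{eq:path} we get $\cW(m^\infty,\Phi_{d,\mu_0}m^\infty)\le Cd^{-1/2}$, and the last bound follows from the first.
\end{proof}

\begin{lemma}\label{lem:girs}
Let $F$ be bounded and measurable on $\mathbb X$, and put $G(b)=\E F(\vartheta^{x,b})$, where $x$ has any law independent of $B$. For deterministic fields $b,h,h'$, let $I_h=\int_0^Th(t,\vartheta^{x,b}_t)\dd B_t$. Then
\begin{gather*}
\tfrac{\mathrm d}{\mathrm ds}G(b+sh)\big|_{s=0}=\E[F(\vartheta^{x,b})I_h],\\
|G(b+h+h')-G(b+h)-G(b+h')+G(b)|\le2\|F\|_\infty\|h\|\,\|h'\|.
\end{gather*}
\end{lemma}

\begin{proof}
By Girsanov's theorem, $G(b+sh+s'h')=\E[F(\vartheta^{x,b})\,\mathcal E(sI_h+s'I_{h'})]$, where $\mathcal E$ is the stochastic exponential. This gives the first derivative. The mixed derivative at $s=s'=0$ is $\E[F\,(I_hI_{h'}-\la I_h,I_{h'}\ra)]$, which is bounded by $2\|F\|_\infty\|h\|\|h'\|$. This bound does not depend on $b$, so we may integrate it over $(s,s')\in[0,1]^2$.
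\end{proof}

\subsection{The mean of the empirical measure}
\begin{proposition}\label{prop:mean}
Let the initial positions be independent, with laws $\nu_1,\dots,\nu_n$, and independent of the graph. Put $\nu=\frac1n\sum_i\nu_i$ and $\bar m=\frac1n\sum_i\mathrm{Law}(\theta^i)$. Then, uniformly in $d\ge d_0$ and in the $\nu_i$,
\[
\cW(\bar m,m^{[d],\nu})\le C/n,\qquad\text{and hence}\qquad\|\E\mu^n-\mu^{[d],\nu}\|_{\cC_r}\le C/n .
\]
\end{proposition}

\begin{proof}
Let $F$ be $1$-Lipschitz for $\varrho$, with $\|F\|_\infty\le\pi$. Define $G$ as in Lemma~\ref{lem:girs}, with $x\sim\nu$. By Lemma~\ref{lem:contr} and Kantorovich duality, it suffices to prove that
\[
|\la\bar m,F\ra-\E G(b_{\bar m})|\le C/n.
\]

\emph{Step 1: removing the feedback.} Fix $i$, and let $\tilde\theta$ be the system with $X_i$ resampled. It has the law of $\theta$ and is independent of $X_i$. Let $\vartheta^i$ be driven by $\theta^i_0$, $B^i$ and the field $\sum_jA_{ij}\gamma_{\tilde\theta^j}$. By \eqref{eq:path} and Lemma~\ref{lem:infl},
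\[
\varrho(\theta^i,\vartheta^i)\le Ce^{LTD_i}\sum_jA_{ij}J^{\{i\}}_{ji}.
\]
The matrix $J^{\{i\}}$ is independent of row $i$, and $\E[e^{LTD_i}A_{ij}]\le C/n$. So the expectation of the right side is at most $C\,\E c_i/n\le C/n$. Averaging over $i$ gives
\[
\Big|\la\bar m,F\ra-\E G\Big(\frac1d\sum_j\chi_j\gamma_{\theta^j}\Big)\Big|\le\frac Cn,
\]
where the $\chi_j$ are Bernoulli$(p_n)$ variables, independent of each other and of $\theta$.

\smallskip
\emph{Step 2: making the trajectories independent.} Let $w^j\sim\mathrm{Law}(\theta^j)$ be independent of each other and of everything else. We replace $\theta^j$ by $w^j$, one index at a time. View $\theta$ as a function of the inputs, and set
\begin{gather*}
b_j(X)=\frac1d\sum_{l<j}\chi_l\gamma_{\theta^l(X)}+\frac1d\sum_{l>j}\chi_l\gamma_{w^l},\\
H_j(X,Y)=\E_{\chi,w}\,G\big(b_j(X)+\gamma_{\theta^j(Y)}/d\big).
\end{gather*}
Let $X'$ be an independent copy of $X$. The $j$th replacement changes the expectation by $p_n\E[H_j(X,X)-H_j(X,X')]$.

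Let $X^{(k)}$ be $X$ with $X_k$ replaced by $X'_k$, and let $X^{[k]}=(X'_1,\dots,X'_k,X_{k+1},\dots,X_n)$. Telescope in the second argument, and use the symmetry that exchanges $X_k$ and $X_k'$. This gives
\begin{multline}\label{eq:cov}
\E[H_j(X,X)-H_j(X,X')]=\frac12\sum_k\E\big[H_j(X,X^{[k-1]})-H_j(X,X^{[k]})\\-H_j(X^{(k)},X^{[k-1]})+H_j(X^{(k)},X^{[k]})\big].
\end{multline}
By Lemma~\ref{lem:infl} and the identity $p_n/d=1/n$,
\[
\E_\chi\|b_j(X)-b_j(X^{(k)})\|\le\frac{Cc_k(X)}n,\qquad\|\gamma_{\theta^j(X^{[k-1]})}-\gamma_{\theta^j(X^{[k]})}\|\le CJ_{jk}(X^{[k]}).
\]
Lemma~\ref{lem:girs} then bounds the bracket in \eqref{eq:cov} by $Cc_k(X)J_{jk}(X^{[k]})/(nd)$. Sum over $j$ and $k$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:J}, the total error is at most
\[
\frac{Cp_n}{nd}\sum_k\E\big[c_k(X)\,c_k(X^{[k]})\big]\le\frac Cn.
\]

\emph{Step 3: Poissonisation.} For each $j$ in turn, replace $\chi_j\gamma_{w^j}$ by $\sum_{l\le N_j}\gamma_{w^{j,l}}$. Here $N_j\sim\mathrm{Poisson}(p_n)$ and the $w^{j,l}$ are independent copies of $w^j$. For fields with $\|h_l\|\le C/d$, Lemma~\ref{lem:girs} gives
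\[
\Big|G\Big(b+\sum_{l\le k}h_l\Big)-G(b)-\sum_{l\le k}\big(G(b+h_l)-G(b)\big)\Big|\le\frac{Ck(k-1)}{d^2}.
\]
We have $\E N_j=\E\chi_j$ and $\E N_j(N_j-1)=p_n^2$. So each replacement costs at most $Cp_n^2/d^2=C/n^2$. At the end, the paths form a Poisson process of intensity $p_n\sum_j\mathrm{Law}(\theta^j)=d\cdot\bar m$. The resulting field therefore has the law of $b_{\bar m}$.
\end{proof}

\subsection{Dependence on the degree and on the initial law}
\begin{proposition}\label{prop:exp}
We have $\|\mu^{[d]}-\mu-\beta/d\|_{\cC_r}\le Cd^{-3/2}$. Moreover, for every probability measure $\nu$,
\[
\big\|\mu^{[d],\nu}-\mu^{[d]}-\cS(\nu-\mu_0)\big\|_{\cC_r}\le C\big(d^{-1/2}+\|\nu-\mu_0\|_{-1}\big)\|\nu-\mu_0\|_{-1}.
\]
\end{proposition}

\begin{proof}
Put $m=m^{[d],\nu}$. Let $x\sim\nu$, $w\sim m$, $b=b_m$ and $B$ be independent. Mecke's formula for Poisson processes gives
\[
\E\Big[\frac1d\sum_{j\le N}g(\vartheta_t^{x,b},w^j_t)\Big]=\E\,g(\vartheta^{x,b+\gamma_w/d}_t,w_t).
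\]
On the other hand, $\vartheta^{x,b}$ and $w$ are independent with law $m$. It\^o's formula thus yields
\begin{equation}\label{eq:tree}
\mu^{[d],\nu}_t=\nu+\int_0^t\Big(\tfrac12\Delta\mu^{[d],\nu}_s+\Theta^*\big(\mu^{[d],\nu}_s\otimes\mu^{[d],\nu}_s+\Xi^\nu_s\big)\Big)\dd s,
\end{equation}
where $\la\Xi^\nu_t,g\ra=\E[g(\vartheta^{x,b+\gamma_w/d}_t,w_t)-g(\vartheta^{x,b}_t,w_t)]$. By Lemma~\ref{lem:girs},
\begin{gather*}
d\,\la\Xi^\nu_t,g\ra=\int_0^1\E\,\Psi(x,w,b+s\gamma_w/d)\dd s,\\
\Psi(x,w,b):=\E_B\Big[g(\vartheta^{x,b}_t,w_t)\int_0^t\Gamma(\vartheta^{x,b}_u,w_u)\dd B_u\Big].
\end{gather*}
If $\|g\|_{C^1}\le1$, then \eqref{eq:path} and It\^o's isometry give
\begin{equation}\label{eq:Psi}
|\Psi(x,w,b)-\Psi(x',w',b')|\le Ce^{T\ell(b)}\big(\dist(x,x')+\varrho(w,w')+\|b-b'\|\big).
\end{equation}
Note also that $\la\hat\beta_t,g\ra=\E\Psi(x,w,b^\infty)$ when $x\sim\mu_0$ and $w\sim m^\infty$ are independent.

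Under the coupling used in Lemma~\ref{lem:contr}, $\E[e^{LTN/d}\|b_m-b_{m'}\|]\le C\cW(m,m')$. Combining this with \eqref{eq:Psi}, \eqref{eq:binf} and the bounds of that lemma, we get
\[
\sup_t\|d\,\Xi^{\mu_0}_t-\hat\beta_t\|_{-r_0}\le Cd^{-1/2},\qquad\sup_t\|\Xi^\nu_t-\Xi^{\mu_0}_t\|_{-r_0}\le\frac Cd\|\nu-\mu_0\|_{-1}.
\]
Finally, \eqref{eq:tree} and \eqref{eq:FP} give
\begin{align*}
\mu^{[d]}-\mu&=\cS_{K^{\mu^{[d]},\mu}}\Big(\int_0^\cdot\Theta^*\Xi^{\mu_0}_s\dd s\Big),\\
\mu^{[d],\nu}-\mu^{[d]}&=\cS_{K^{\mu^{[d],\nu},\mu^{[d]}}}\Big(\nu-\mu_0+\int_0^\cdot\Theta^*(\Xi^\nu_s-\Xi^{\mu_0}_s)\dd s\Big).
\end{align*}
By Lemma~\ref{lem:contr} and \eqref{eq:K}, these two families of operators differ from $K^{\mu,\mu}$ by at most $Cd^{-1/2}$ and $C(d^{-1/2}+\|\nu-\mu_0\|_{-1})$ respectively. Lemma~\ref{lem:lin} concludes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:main} and~\ref{th:thr}}
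\begin{proof}[Proof of Theorem~\ref{th:main}]
Given the initial positions $\theta_0$, the inputs are independent. Apply Proposition~\ref{prop:var} conditionally on $\theta_0$. All moments of $\Lambda$ are bounded. By \eqref{eq:LLN}, \eqref{eq:eps} and Lemma~\ref{lem:graph}, all moments of $\sup_t|\epsilon(t)|_4$ tend to $0$. Hence
\begin{equation}\label{eq:annealed}
\E\big\|\sqrt n(\mu^n-\E[\mu^n\mid\theta_0])-\cS(W^n)\big\|_{\cC_r}^2\longrightarrow0 .
\end{equation}
Proposition~\ref{prop:mean} with $\nu_i=\delta_{\theta^i_0}$ gives $\|\E[\mu^n\mid\theta_0]-\mu^{[d],\mu^n_0}\|_{\cC_r}\le C/n$. Under the hypothesis of (2), Proposition~\ref{prop:exp} shows that
\[
\sqrt n(\mu^{[d],\mu^n_0}-\mu^{[d]})-\cS(\eta^n_0)\longrightarrow0
\]
in probability. Both annealed statements now follow from Lemma~\ref{lem:noise}.

Suppose that $d/\log n\to\infty$. The proof of \eqref{eq:quenched} shows that it remains true after averaging over $\theta_0$, for almost every graph sequence and also in the annealed sense. It therefore suffices to prove that
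\[
Z(\xi):=\sqrt n\ \E\Big[\big\|\bE\mu^n-\E[\mu^n\mid\theta_0]\big\|_{\cC_r}\ \Big|\ \xi\Big]\longrightarrow0\quad\text{almost surely}.
\]
By \eqref{eq:quenched} and \eqref{eq:annealed}, $\E Z\to0$. Also $0\le Z\le C\sqrt n$.

On the set $\mathcal A=\{\max_i\deg_i\le4\}$ we have $c\le e^{8LT}\one$. Lemma~\ref{lem:infl}(2) then shows that $Z$ is Lipschitz on $\mathcal A$ for the Hamming distance, with constant $\ell=C/(\sqrt n\,d)$. Extend $Z|_{\mathcal A}$ to an $\ell$-Lipschitz function $\tilde Z$ on $\{0,1\}^{n^2}$ with values in $[0,C\sqrt n]$. Since $\bbP(\mathcal A^c)\le2ne^{-d/3}$, we have $\E\tilde Z\to0$.

Now reveal the edges one at a time. The Doob martingale of $\tilde Z$ has increments bounded by $\ell$, and its predictable variation is at most $n^2p_n\ell^2\le C/d$. Freedman's inequality \cite[Theorem 1.6]{Fre} gives
\[
\bbP(\tilde Z-\E\tilde Z>u)\le\exp\Big(-\frac{u^2}{2(C/d+\ell u/3)}\Big).
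\]
For each $u>0$ this is summable in $n$, and so is $\bbP(\mathcal A^c)$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:thr}]
The expansion is Proposition~\ref{prop:exp}. Statements (1) and (2) follow from Theorem~\ref{th:main} and the identity
\[
\eta^n=\sqrt n(\mu^n-\mu^{[d]})+\frac{\sqrt n}d\big(\beta+O(d^{-1/2})\big).
\]
For the last claim, pass to a subsequence along which $\sqrt n/d=(np_n^2)^{-1/2}$ converges in $[0,\infty]$. If the limit is infinite and $\beta\ne0$, then $\eta^n$ is not tight. If the limit is $\lambda\in(0,\infty)$, then $\eta+\lambda\beta$ and $\eta$ have different laws, because a nonzero translation preserves no probability measure.
\end{proof}

\section{The sparse regime}\label{sec:sparse}
We prove Theorem~\ref{th:sparse}. By Proposition~\ref{prop:mean}, we may centre at $\E\mu^n$. In this section, constants may depend on $\sup_nd_n$.

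\subsection{Tightness}
Since $\epsilon_i\le C(1+\deg_i)$, the right side of \eqref{eq:var} is bounded. So $\int_0^\cdot\Theta^*U^n_s\dd s$ is bounded in $L^2(\Omega;H^1([0,T],H^{-r_0-1}))$. By the Arzel\`a--Ascoli theorem, it is tight in $\cC_s$ for $s\in(r_0+1,r)$. The other two terms in \eqref{eq:centred} are also tight in $\cC_s$. Hence $\sqrt n(\mu^n-\E\mu^n)$ is tight in $\cC_r$.

It remains to show that, for every bounded Lipschitz function $\phi$ on $\mathbb X$, the variable
\[
Q:=n^{-1/2}\sum_i\big(\phi(\theta^i)-\E\phi(\theta^i)\big)
\]
has a centred Gaussian limit.

\subsection{Local approximation}
Define the Picard iterates by $\theta^{i,0}=\theta^i_0+B^i$ and
\[
\theta^{i,m+1}_t=\theta^i_0+B^i_t+\int_0^t\sum_jA_{ij}\Gamma(\theta^{i,m}_s,\theta^{j,m}_s)\dd s.
\]
Let $Q_m$ be defined like $Q$, with $\theta^{i,m}$ in place of $\theta^i$. Let $X'$ be an independent copy of $X$, and build $\bar M$ and $\bar J$ from the matrix $A+A'$. Let $N_l(k)$ be the ball of radius $l$ around $k$ in the undirected graph carried by $A+A'$. By Lemma~\ref{lem:J} with $3T$ in place of $T$, all moments of $(\bar J^3\one)_k$ are bounded.

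Induction on $m$ gives two facts. First, Lemma~\ref{lem:infl}(1) also holds for the iterates. Second, for each of the inputs $X$ and $X^{(k)}$,
\[
\varrho(\theta^{j,m},\theta^j)\le\pi\,\frac{((LT\bar M)^m\one)_j}{m!}\le\pi2^{-m}(\bar J^2\one)_j .
\]
So resampling $X_k$ changes $\phi(\theta^j)-\phi(\theta^{j,m})$ by at most $C\min\{\bar J_{jk},\,2^{-m}(\bar J^2\one)_j\}$.

The exponential series shows that $\bar J_{jk}\ge1/C_l$ for $j\in N_l(k)$, and that $\bar J_{jk}\le2^{-l}(\bar J^2)_{jk}$ for $j\notin N_l(k)$. Summed over $j$, the changes are therefore at most $C(C_l2^{-m}+2^{-l})(\bar J^3\one)_k$. Apply the Efron--Stein inequality, and let $m\to\infty$ and then $l\to\infty$. We obtain
\begin{equation}\label{eq:approx}
\lim_{m\to\infty}\sup_n\E(Q-Q_m)^2=0 .
\end{equation}

\subsection{Convergence}
Fix $m$ and put $\phi_i=\phi(\theta^{i,m})-\E\phi(\theta^{i,m})$. Let $S_i$ be the set of vertices reached from $i$ by a directed path of length at most $m$ in $A$. For each set $S$, the event $\{S_i=S\}$ depends only on $(X_k)_{k\in S}$, and on that event so does $\phi_i$. Let $X^{*i}$ be $X$ with $X_k$ replaced by $X'_k$ for all $k\in S_i$. Then $X^{*i}$ is independent of $\phi_i$.

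Put $Y_i=\sum_j(\phi_j(X)-\phi_j(X^{*i}))$. Only indices $j$ with $S_j\cap S_i\ne\emptyset$ contribute, and these lie in $N_{2m}(i)$. Hence $|Y_i|\le C_m(\bar J\one)_i$, and all moments of $Y_i$ are bounded. Moreover, apart from the parameter $d$ and the constant $\E\phi(\theta^{i,m})$, the product $\phi_iY_i$ is determined by the marked ball $N_{3m}(i)$. The marks are the orientation of each edge, its origin in $A$ or $A'$, and the two initial positions and Brownian motions at each vertex.

By the usual exploration argument, the marked balls around $1$ and $2$ converge jointly in total variation to two independent marked Poisson Galton--Watson trees, cut at depth $3m$. On a fixed finite marked graph, the iterates depend continuously on $d$. So $\E\phi(\theta^{1,m})$ converges, and $(\phi_1Y_1,\phi_2Y_2)$ converges in law to an i.i.d.\ pair. By exchangeability and the moment bounds, $\frac1n\sum_i\phi_iY_i$ converges in $L^2$ to a constant $\sigma_m^2$.

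Let $g$ have bounded first and second derivatives. Independence gives $\E[\phi_i\,g(Q_m-n^{-1/2}Y_i)]=0$. Therefore, by Taylor's formula,
\[
\E[Q_mg(Q_m)]=\frac1{\sqrt n}\sum_i\E\big[\phi_i\big(g(Q_m)-g(Q_m-n^{-1/2}Y_i)\big)\big]=\sigma_m^2\,\E g'(Q_m)+o(1).
\]
Taking $g(x)=x$ gives $\E Q_m^2\to\sigma_m^2$. Taking $g(x)=e^{iux}$ shows that the characteristic function $\varphi$ of any limit point solves $\varphi'(u)=-\sigma_m^2u\varphi(u)$. Thus $Q_m\Rightarrow\mathcal N(0,\sigma_m^2)$. By \eqref{eq:approx}, the sequence $(\sigma_m)$ converges to some $\sigma$, and $Q\Rightarrow\mathcal N(0,\sigma^2)$. \qed

\section{Proof of the local fluctuations}\label{sec:local}
We prove Theorem~\ref{th:local}. Let $\tilde\theta$ be the system with the inputs in $S=\{1,2\}$ resampled, and let $\tilde\mu^n$ be its empirical measure. Both $\tilde\theta$ and $J^S$ are independent of rows $1$ and $2$ of $A$. By Lemmas~\ref{lem:J} and~\ref{lem:infl}, for $l=1,2$,
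\[
\E\|\mu^n-\tilde\mu^n\|_{\cC_r}+\E\Big\|\sum_jA_{lj}(\delta_{\theta^j}-\delta_{\tilde\theta^j})\Big\|_{\cC_r}\le\frac Cn\,\E\sum_j(J^S\one_S)_j\le\frac Cn .
\]
In addition, $\sqrt d\,\|\mu^{[d]}-\mu\|_{\cC_r}\to0$ by Proposition~\ref{prop:exp}. Hence, in probability in $\cC_r$,
\[
\zeta^{n,l}=\mathsf G^{n,l}+\sqrt{p_n}\,\sqrt n\,(\tilde\mu^n-\mu^{[d]})+o(1),\qquad\mathsf G^{n,l}_t:=\sqrt d\sum_j\hat A_{lj}\delta_{\tilde\theta^j_t}.
\]
By Theorem~\ref{th:main}, $\sqrt n(\tilde\mu^n-\mu^{[d]})\Rightarrow\eta$. This process differs from $\sqrt n(\mu^n-\mu^{[d]})$ by $o(1)$.

Conditionally on $\tilde\theta$, the processes $\mathsf G^{n,1}$ and $\mathsf G^{n,2}$ are independent. Each is a sum of independent centred terms of norm at most $Cd^{-1/2}$. The conditional covariance of $\mathsf G^{n,l}_s(f)$ and $\mathsf G^{n,l}_t(g)$ is
\[
(1-p_n)\,\frac1n\sum_jf(\tilde\theta^j_s)g(\tilde\theta^j_t).
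\]
By the Efron--Stein inequality and Lemmas~\ref{lem:J} and~\ref{lem:infl}, this quantity has variance $O(1/n)$. By Proposition~\ref{prop:mean} and Lemma~\ref{lem:contr}, its mean tends to $(1-p)\E[f(\bar\theta_s)g(\bar\theta_t)]$. Lindeberg's theorem then shows that the conditional finite-dimensional laws of $(\mathsf G^{n,1},\mathsf G^{n,2})$ converge in probability to those of $\sqrt{1-p}\,(\mathsf G^1,\mathsf G^2)$. These limiting laws are deterministic, so the limit is independent of $\eta$.

It remains to check tightness. We have $\E\|\mathsf G^{n,l}_0\|_{-2}^2\le C$. Expanding the fourth moment conditionally on $\tilde\theta$ gives
\[
\E\|\mathsf G^{n,l}_t-\mathsf G^{n,l}_s\|_{-2}^4\le C\Big(1+\frac1d\Big)\frac1n\sum_j\E\dist(\tilde\theta^j_t,\tilde\theta^j_s)^4\le C|t-s|^2 .
\]
Kolmogorov's criterion and the compact embedding of $H^{-2}$ in $H^{-r}$ give tightness in $\cC_r$. \qed

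\appendix
\section{The linear equation}\label{app}
Let $s\ge2$. Because $\Gamma$ is smooth, the operators $K^{\nu,\nu'}$ and $\hat K^\nu$ map $H^{-s}$ to $H^{-s-1}$, with norms bounded uniformly over probability measures. In the same operator norm,
\begin{equation}\label{eq:K}
\|K^{\nu,\nu'}-K^{\lambda,\lambda'}\|+\|\hat K^\nu-\hat K^\lambda\|\le C\big(\|\nu-\lambda\|_{-2}+\|\nu'-\lambda'\|_{-2}\big).
\end{equation}
Both facts follow by duality. For instance,
\[
\la K^{\nu,\nu'}Z,f\ra=\Big\la Z,\ (\Gamma*\nu)f'+\int f'(x)\Gamma(x,\cdot)\,\nu'(\mathrm dx)\Big\ra .
\]

\begin{lemma}\label{lem:lin}
Let $s>s'$. Let $K$ and $K'$ be continuous families of operators from $H^{-s}$ to $H^{-s-1}$, on $\T$ or $\T^2$, with norms at most $k$. For every $Y\in\cC_{s'}$, equation \eqref{eq:lin} has a unique solution $\cS_K(Y)\in\cC_s$, and
\[
\|\cS_K(Y)\|_{\cC_s}\le C\|Y\|_{\cC_{s'}},\qquad\|\cS_K(Y)-\cS_{K'}(Y)\|_{\cC_s}\le C\sup_t\|K_t-K'_t\|\,\|Y\|_{\cC_{s'}},
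\]
where $C=C(k,T,s,s')$. The same constant works on every subinterval $[0,t]$.
\end{lemma}

\begin{proof}
Let $P_t=e^{t\Delta/2}$. Mode by mode, \eqref{eq:lin} is equivalent to
\[
Z_t=Y_t+\int_0^tP_{t-u}\big(\tfrac12\Delta Y_u+K_uZ_u\big)\dd u .
\]
Put $\varsigma=\min(1,\frac{s-s'}2)>0$. Fourier series give
\[
\|P_t\|_{H^{-s-1}\to H^{-s}}\le Ct^{-1/2},\qquad\|\Delta P_t\|_{H^{-s'}\to H^{-s}}\le Ct^{\varsigma-1}.
\]
Both singularities are integrable. So, for $\lambda$ large, the right side is a $\frac12$-contraction in $Z$ for the norm $\sup_te^{-\lambda t}\|Z_t\|_{-s}$. This gives existence, uniqueness and the first bound. The difference of the two solutions $Z$ and $Z'$ equals
\[
\int_0^tP_{t-u}\big[K_u(Z_u-Z'_u)+(K_u-K'_u)Z'_u\big]\dd u,
\]
and the same contraction gives the second bound.
\end{proof}

\end{document}
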